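\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dif}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Collapse of pinned NLS solitons]{Collapse of all unstable NLS solitons in a supercritical medium with a delta-function potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55; 35B44; 35B35; 37K45}
\keywords{nonlinear Schr\"odinger equation; trapping delta potential; strong instability; virial identity; turning point}

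\begin{abstract}
We consider the one-dimensional nonlinear Schr\"odinger equation with a focusing mass-supercritical power and an attractive delta potential. Along the explicit curve of solitons the mass has one turning point, where orbital stability is lost. We prove that the soliton at this point, and every soliton beyond it, is unstable by finite-time blow-up. This was known only for strictly larger frequencies. The proof rests on an exact virial identity whose weight is built from the tangent to the curve. It also shows that the soliton at the turning point has the least energy of all solutions that stay bounded in $H^1$. The method extends to star graphs and to narrow smooth wells.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the one-dimensional nonlinear Schr\"odinger (NLS) equation with a focusing power and an attractive point defect,
\begin{equation}\label{nls}
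i\psi_t=-\psi_{xx}-\gamma\delta(x)\psi-|\psi|^{2\sigma}\psi,\quad (x,t)\in\real^2.
\end{equation}
Here $\psi$ is complex-valued, $\gamma>0$, and $\sigma>2$, so that the nonlinearity is mass-supercritical. For each $\omega>\gamma^2/4$ there is a bound state, or soliton, $\e^{i\omega t}\phi_\omega(x)$, whose positive profile solves
\begin{equation}\label{solequ}
\phi''-\omega\phi+\gamma\delta(x)\phi+\phi^{2\sigma+1}=0,\quad x\in\real.
\end{equation}
Both equations are read in $H^{-1}(\real)$. Our aim is to decide which solitons are \emph{strongly unstable}, meaning that arbitrarily small perturbations of them can blow up in finite time. In optical terms, the question is whether a beam that is no longer held stably by a narrow waveguide can be driven to collapse.

Equations of the type \eqref{nls} have been studied since the work of Goodman, Holmes and Weinstein \cite{ghw}. For $\gamma\le0$ and $\sigma\ge2$ all solitons are strongly unstable \cite{bc,cazenave,lc}. For $\sigma<2$ no solution blows up, and for $\gamma>0$, $\sigma=2$ all solitons are orbitally stable \cite{foo}. Only the case considered here remains. In this case Fukuizumi, Ohta and Ozawa \cite{foo} showed that the mass of $\phi_\omega$ increases up to a frequency $\omega_*$ and then decreases. By the slope criterion \cite{gss}, the soliton is orbitally stable for $\omega<\omega_*$ and orbitally unstable for $\omega>\omega_*$.

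Strong instability was first obtained by Ohta and Yamaguchi \cite{oy}, for the solitons of positive energy. Fukaya and Ohta \cite{fo}, following Ohta's work on the harmonic trap \cite{ohta}, weakened the hypothesis to
\begin{equation}\label{scaling}
\partial_\lambda^2E\big(\lambda^{1/2}\phi_\omega(\lambda\,\cdot)\big)\big|_{\lambda=1}\le0,
\end{equation}
where $E$ is the energy. Goloshchapova and Ohta \cite{go} carried this over to star graphs. To our knowledge these are the best results available. They use the variance $\int x^2|\psi|^2$, and \eqref{scaling} says that dilations are an unstable direction. This fails on an interval of frequencies starting at $\omega_*$ (Remark~\ref{gap.rem}). There the soliton is unstable although it is a strict local minimum of the energy among its own dilations, and it was not known whether the instability leads to collapse.

We settle this question. \emph{The soliton is strongly unstable if and only if $\omega\ge\omega_*$} (Theorem~\ref{strong.thm}). For the same frequencies, and for no others, the solutions with action below that of $\phi_\omega$ are bounded or unbounded according to whether their peak amplitude is smaller or larger than $\phi_\omega(0)$ (Theorem~\ref{dichotomy.thm}). We also find the sharp form of Glassey's negative energy criterion \cite{glassey}. Whatever its mass, a solution of finite variance blows up if its energy is below $E(\phi_{\omega_*})$ (Theorem~\ref{energy.thm}).

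Our setting is close to that of Genoud, Malomed and Weish\"aupl \cite{gmw} for the cubic-quintic equation with a delta potential; see also \cite{ah}. They use the first integral to write down the whole curve of solitons. The function $|\phi'|$ solves the linearized equation away from the defect, which gives them the tangent to the curve at its fold, and stability is read off from an explicit slope. We use similar information to control large solutions. In Section~\ref{expsol.sec} we find that the tangent to our curve is the generator of a scaling plus a multiple of $|\phi'|$. It is this last term that the variance misses. In Section~\ref{virial.sec} we therefore take as virial weight the velocity field that transports the density along the curve. The first integral then turns the virial into an exact identity, with a remainder of one sign and with the slope of the mass as a coefficient. Section~\ref{var.sec} supplies invariant sets, Section~\ref{inst.sec} contains the main theorems, and Section~\ref{other.sec} treats other traps.

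Several ingredients are borrowed. Directions built from $\partial_\omega\phi$ are basic to the local theory of instability \cite{ss,gss}, and virial weights adapted to a soliton go back at least to Martel and Merle \cite{mm}. The sign of our remainder comes from convexity in the density, as in \cite{bbl}. The use of invariant sets is that of \cite{ps,bc}, and the argument for data of infinite variance is due to Du, Wu and Zhang \cite{dwz}. What is new is the weight, and the identity it satisfies.

Lastly, the proof relies on the nonlinearity being a single power and on the trap being narrow. We do not settle the corresponding questions for harmonic or inverse-power potentials \cite{ohta,fo}, or for two powers \cite{oy2}.

\section{Explicit solutions}\label{expsol.sec}

For $u\in H^1=H^1(\real,\mathbb C)$ we define the mass $Q$, the energy $E$ and the action $S_\omega$ by
\begin{gather*}
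Q(u)=\int_\real|u|^2\diff x,\qquad N(u)=\frac1{\sigma+1}\int_\real|u|^{2\sigma+2}\diff x,\\
E(u)=\frac12\int_\real|u'|^2\diff x-\frac\gamma2|u(0)|^2-\frac12N(u),\qquad S_\omega=E+\frac\omega2Q.
\end{gather*}
Equation \eqref{solequ} reads $S_\omega'(\phi)=0$. A decaying solution satisfies
\begin{equation}\label{1stint}
(\phi')^2=\omega\phi^2-\frac{\phi^{2\sigma+2}}{\sigma+1},\quad x\neq0,
\end{equation}
together with $\phi'(0^+)-\phi'(0^-)=-\gamma\phi(0)$. Integration gives the well-known formula \cite{ghw,foo}
\begin{equation}\label{sol}
\phi_\omega(x)=\Big[(\sigma+1)\,\omega\sech^2\big(\sigma\sqrt\omega\,|x|+\artanh\tau\big)\Big]^{\frac1{2\sigma}},\qquad \tau=\frac{\gamma}{2\sqrt\omega}\in(0,1).
\end{equation}
In particular, $\phi_\omega(0)^{2\sigma}=(\sigma+1)(\omega-\gamma^2/4)$ increases with $\omega$. We write $\phi=\phi_\omega$ when the frequency is fixed, and for $x\ge0$ we put
\begin{equation}\label{defs}
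\theta(x)=-\frac{\phi'(x)}{\phi(x)},\qquad R(x)=\frac1{\phi(x)^2}\int_x^\infty\phi^2\diff y,\qquad \beta=\frac{\theta(0)}{\theta'(0)R(0)}.
\end{equation}
Derivatives at $x=0$ are taken from the right.

\begin{proposition}\label{basic.prop}
For $\omega>\gamma^2/4$ and $x\ge0$ the following hold:
\begin{itemize}
\item[(i)] $\theta(0)=\gamma/2$, $\ \theta'=\sigma(\omega-\theta^2)=\frac{\sigma}{\sigma+1}\phi^{2\sigma}>0$, and $\theta''=-2\sigma\theta\theta'$;
\item[(ii)] $R'=2\theta R-1$, $\ 0<2\theta R<1$, and $2\theta R\to1$ as $x\to\infty$;
\item[(iii)] $2\omega\,\partial_\omega\phi=\phi/\sigma+x\phi'+\beta R(0)\,|\phi'|$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{sol}, $\theta=\sqrt\omega\tanh(\sigma\sqrt\omega\,x+\artanh\tau)$, which gives (i). The equation for $R$ follows from its definition. Since $\theta$ increases strictly to $\sqrt\omega$, we have
\[
\e^{-2\sqrt\omega(y-x)}<\phi(y)^2/\phi(x)^2<\e^{-2\theta(x)(y-x)}\quad\text{for } y>x.
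\]
Hence $\theta/\sqrt\omega<2\theta R<1$, and (ii) follows. Differentiating the logarithm of \eqref{sol} gives
\[
2\omega\,\partial_\omega\log\phi=\frac1\sigma-\theta(x)\Big(x-\frac{\tau}{\sigma\sqrt\omega\,(1-\tau^2)}\Big).
\]
The last fraction equals $\theta(0)/\theta'(0)=\beta R(0)$, which proves (iii).
\end{proof}

Let $M(\omega)=Q(\phi_\omega)$ and $d(\omega)=S_\omega(\phi_\omega)$. The next result is contained in \cite{foo}. We need it in the following form.

\begin{proposition}\label{slope.prop}
We have
\begin{equation}\label{nu}
\nu(\omega):=-2\sigma\,\frac{\omega M'(\omega)}{M(\omega)}=\sigma-2-\sigma\beta .
\end{equation}
Moreover $\nu'>0$, the function $\nu$ has exactly one zero $\omega_*$, and $M(\omega)\to0$ as $\omega\to\infty$.
\end{proposition}

\begin{proof}
Let $J(\tau)=\int_\tau^1(1-s^2)^{1/\sigma-1}\diff s$. The substitution $s=\theta/\sqrt\omega$ yields
\[
M=\frac2\sigma(\sigma+1)^{1/\sigma}\omega^{1/\sigma-1/2}J(\tau),\qquad \beta=\frac{\tau(1-\tau^2)^{1/\sigma-1}}{J(\tau)} .
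\]
Since $2\omega\,\partial_\omega\tau=-\tau$, we get $2\omega M'/M=2/\sigma-1+\beta$, which is \eqref{nu}. As $\tau$ runs over $(0,1)$, $\beta$ increases from $0$ to $\infty$ with positive derivative. The remaining claims follow because $\sigma>2$.
\end{proof}

Thus $\omega\ge\omega_*$ if and only if $\nu\ge0$, and $\omega_*$ is the frequency determined by $J(\tau)(\sigma-2)/\sigma=\tau(1-\tau^2)^{1/\sigma-1}$. From $S_s'(\phi_s)=0$ we also obtain
\begin{equation}\label{along}
d'(\omega)=\frac12M(\omega),\qquad \frac{\dif}{\dif s}S_\omega(\phi_s)=\frac{\omega-s}{2}M'(s),\qquad \frac{\dif}{\dif s}E(\phi_s)=-\frac s2M'(s).
\end{equation}
Since $\phi_s\to0$ in $H^1$ as $s\searrow\gamma^2/4$, the number
\[
E_*:=E(\phi_{\omega_*})
\]
is negative, and it is the least energy of a soliton. Finally, testing \eqref{solequ} against $\phi$ gives
\begin{equation}\label{nehari}
2S_\omega(\lambda\phi)=\big((\sigma+1)\lambda^2-\lambda^{2\sigma+2}\big)N(\phi),\qquad 2d(\omega)=\sigma N(\phi).
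\end{equation}
In particular, $S_\omega(\lambda\phi)<d(\omega)$ for all positive $\lambda\neq1$.

\section{The virial analysis}\label{virial.sec}

For an odd real function $\zeta$ whose derivative is bounded and Lipschitz, let
\begin{equation}\label{K}
K_\zeta(u)=\int_\real\Big(2\zeta'|u'|^2+\zeta''\re(\bar uu')-\frac{\sigma}{\sigma+1}\zeta'|u|^{2\sigma+2}\Big)\diff x-\gamma\zeta'(0)|u(0)|^2 .
\end{equation}
The choice $\zeta(x)=x$ gives the usual virial functional. Our weight is instead the odd function $\xi=\xi_\omega$ defined by
\begin{equation}\label{xi}
\xi(x)=x+\beta\big(R(x)-R(0)\big),\quad x\ge0 .
\end{equation}
By Proposition~\ref{basic.prop}~(ii)--(iii) and \eqref{nu}, it satisfies
\begin{equation}\label{transport}
(\xi\phi^2)'=2\omega\,\partial_\omega(\phi^2)+\frac\nu\sigma\,\phi^2 .
\end{equation}
So $\xi$ moves the density $\phi^2$ along the curve of solitons, renormalized to keep its mass fixed. We also define two even functions by
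\begin{equation}\label{AB}
A=1-\xi'=\beta(1-2\theta R),\qquad B=\beta-A=2\beta\theta R,\quad x\ge0 .
\end{equation}
Both are bounded and strictly positive, by Proposition~\ref{basic.prop}~(ii). The following identity is the heart of the paper.

\begin{theorem}\label{identity.thm}
Let $\omega>\gamma^2/4$. For every $u\in H^1$,
\begin{equation}\label{identity}
K_\xi(u)=4\big[E(u)-E(\phi)\big]-\nu\big[N(u)-N(\phi)\big]-D(u),
\end{equation}
where
\[
D(u)=\int_\real2A\Big|u'-\frac{\phi'}{\phi}u\Big|^2\diff x+\frac{\sigma}{\sigma+1}\int_\real B\Big(|u|^{2\sigma+2}-(\sigma+1)\phi^{2\sigma}|u|^2+\sigma\phi^{2\sigma+2}\Big)\diff x .
\]
Furthermore $D(u)\ge0$, with equality only if $u=\e^{i\alpha}\phi$ for some $\alpha\in\real$.
\end{theorem}

\begin{proof}
On $x>0$ we have $A=-\beta R'$, so \eqref{AB} gives
\begin{equation}\label{Aprime}
A'=2\theta A-2\beta\theta'R .
\end{equation}
In particular $\xi''=-A'$ is bounded and tends to zero at infinity.

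Put $G=4E-K_\xi-\nu N$. By \eqref{nu} and \eqref{AB}, $\sigma\xi'-2-\nu=\sigma B$. Hence $G(u)=G_+(u)+G_+(u(-\,\cdot))$, where
\[
G_+(u)=\int_0^\infty\Big(2A|u'|^2+\frac12A'(|u|^2)'+\frac{\sigma}{\sigma+1}B|u|^{2\sigma+2}\Big)\diff x-\frac\gamma2\big(1+A(0)\big)|u(0)|^2 .
\]
We complete the square:
\[
2A|u'|^2+\frac12A'(|u|^2)'=2A|u'+\theta u|^2+Y(|u|^2)'-2A\theta^2|u|^2,
\]
where, by \eqref{Aprime},
\[
Y=\frac12A'-2\theta A=-\beta\theta'R-\theta A .
\]
The definition of $\beta$ gives $Y(0)=-\frac\gamma2(1+A(0))$. Using $\beta R'=-A$, Proposition~\ref{basic.prop}~(i) and \eqref{Aprime}, we also find
\[
Y'=-\beta\theta''R-\theta A'=(\sigma+1)\theta'B-2\theta^2A=\sigma B\phi^{2\sigma}-2\theta^2A .
\]
We now integrate $Y(|u|^2)'$ by parts. The boundary term cancels the last term of $G_+$, and we are left with
\begin{equation}\label{Gplus}
G_+(u)=\int_0^\infty\Big(2A|u'+\theta u|^2+\frac{\sigma}{\sigma+1}B\big(|u|^{2\sigma+2}-(\sigma+1)\phi^{2\sigma}|u|^2\big)\Big)\diff x .
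\end{equation}
Therefore $G(u)-G(\phi)=D(u)$.

To obtain \eqref{identity} it remains to check that $K_\xi(\phi)=0$. By Proposition~\ref{basic.prop}~(i), the integrand in \eqref{K} at $u=\phi$ equals $-(\xi'\theta\phi^2)'$ on $x>0$. Its integral over $\real$ is thus $\gamma\xi'(0)\phi(0)^2$, as required.

The second bracket in $D$ is the difference between the strictly convex function $\rho\mapsto\rho^{\sigma+1}$ and its tangent line at $\phi^2$, evaluated at $\rho=|u|^2$. Hence $D(u)\ge0$. If $D(u)=0$, then $u/\phi$ is constant and $|u|=\phi$.
\end{proof}

We turn to the evolution. The Cauchy problem for \eqref{nls} is locally well posed in $H^1$ \cite{cazenave,foo}. Each $\psi_0\in H^1$ gives a unique maximal solution $\psi$ on an interval $(-T_-,T_+)$, which is continuous in $H^1$ and of class $C^1$ in $H^{-1}$. It conserves $Q$ and $E$, and $\|\psi_x(t)\|_{L^2}\to\infty$ at any finite endpoint. The virial formulas below are standard for smooth weights (see \cite{lc}). We include a proof because $\xi'$ has a corner at the origin.

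\begin{lemma}\label{virial.lem}
Let $\psi$ be a solution of \eqref{nls}. If $a$ is real, bounded and Lipschitz, and $\zeta$ is as in \eqref{K} with compact support, then
\[
\frac{\dif}{\dif t}\int_\real a|\psi|^2\diff x=2\im\int_\real a'\bar\psi\psi_x\diff x,\qquad \frac{\dif}{\dif t}\im\int_\real\zeta\bar\psi\psi_x\diff x=K_\zeta(\psi).
\]
\end{lemma}

\begin{proof}
The first formula follows by pairing \eqref{nls} with $a\psi\in H^1$. For the second, let $H=-\partial_x^2-\gamma\delta$ be the self-adjoint operator with form domain $H^1$, and let $f=|\psi|^{2\sigma}\psi$. Apply $(1+\varepsilon(H+\gamma^2))^{-1}$ to $\psi$ and $f$, and call the results $v$ and $g$. Then $v$ is $C^1$ in $t$ with values in $H^1$, it lies in the domain of $H$, and $iv_t=Hv-g$. Hence
\begin{equation}\label{pairing}
\frac{\dif}{\dif t}\im\int_\real\zeta\bar vv_x\diff x=\re\int_\real\overline{(Hv-g)}\,(2\zeta v_x+\zeta'v)\diff x .
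\end{equation}
Since $Hv=-v_{xx}$ for $x\ne0$ and $\zeta(0)=0$, the product of $Hv$ with $2\zeta v_x$ contributes $\int\zeta'|v_x|^2$. Since $\zeta'v\in H^1$, the product with $\zeta'v$ contributes
\[
\int_\real\big(\zeta'|v_x|^2+\zeta''\re(\bar vv_x)\big)\diff x-\gamma\zeta'(0)|v(0)|^2 .
\]
As $\varepsilon\to0$, we have $v\to\psi$ in $H^1$ and $g\to f$ in $L^2$, locally uniformly in $t$. We conclude by noting that $\re\int\bar f(2\zeta\psi_x+\zeta'\psi)=\frac{\sigma}{\sigma+1}\int\zeta'|\psi|^{2\sigma+2}$.
\end{proof}

For $\omega\ge\omega_*$ we have $\xi'=B+(2+\nu)/\sigma$ with $\nu\ge0$, so
\begin{equation}\label{xibounds}
2/\sigma\le\xi'\le1,\qquad \xi''\in L^\infty,\qquad \xi''(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
The primitive $a(x)=\int_0^x\xi\diff y$ then lies between $x^2/\sigma$ and $x^2/2$.

\begin{proposition}\label{blowup.prop}
Let $\omega\ge\omega_*$, and let $\psi$ be the solution with initial data $\psi_0\in H^1$.
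\begin{itemize}
\item[(i)] If $x\psi_0\in L^2$, then $I(t)=\int a|\psi|^2\diff x$ is finite and $I''=2K_\xi(\psi)$ on $(-T_-,T_+)$.
\item[(ii)] Suppose that $K_\xi(\psi(t))\le-c<0$ on $[0,T_+)$. Then $\psi$ is unbounded in $H^1$ on $[0,T_+)$. If in addition $x\psi_0\in L^2$, then $T_+<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $L\ge1$ put
\[
\xi_L(x)=\xi(x)\chi(|x|/L),\qquad a_L(x)=\int_0^x\xi_L\diff y,\qquad I_L(t)=\int_\real a_L|\psi|^2\diff x .
\]
Then $\xi_L=\xi$ on $[-L,L]$. By \eqref{xibounds}, $-C\le\xi_L'\le\xi'$ and $\|\xi_L''-\xi''\|_{L^\infty}\to0$. Lemma~\ref{virial.lem} gives
\begin{equation}\label{taylor}
0\le I_L(t)=I_L(0)+tI_L'(0)+2\int_0^t(t-s)K_{\xi_L}(\psi(s))\diff s .
\end{equation}
If $x\psi_0\in L^2$, we let $L\to\infty$, using monotone convergence on the left and dominated convergence on the right. This proves (i). The last claim in (ii) follows, since $I\ge0$ and $I''\le-2c$.

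Now suppose that $\psi$ is bounded in $H^1$ on $[0,T_+)$, so that $T_+=\infty$. We argue as in \cite{dwz}, with $o(\cdot)$ referring to $L\to\infty$. The properties of $\xi_L$ give, uniformly in $t\ge0$,
\[
K_{\xi_L}(\psi)\le K_\xi(\psi)+o(1)+C\int_{|x|>L}|\psi|^2\diff x .
\]
Apply the first formula of Lemma~\ref{virial.lem} to a cut-off that vanishes for $|x|\le L/2$, equals $1$ for $|x|\ge L$, and has slope at most $2/L$. It shows that the last integral is at most $o(1)+Ct/L$. So there is $\eta>0$ such that $K_{\xi_L}(\psi(t))\le-c/2$ on $[0,\eta L]$ for all large $L$.

On the other hand, $|\xi_L|\le C\min(|x|,L)$ and $a_L\le C\min(x^2,L^2)$. Dominated convergence gives $I_L(0)=o(L^2)$ and $I_L'(0)=o(L)$. At $t=\eta L$, \eqref{taylor} becomes $0\le o(L^2)-c\eta^2L^2/2$, a contradiction.
\end{proof}

\section{Variational properties}\label{var.sec}

When $\nu>0$, the use of \eqref{identity} requires a lower bound on $N(\psi(t))$. It could be taken from the characterization of $\phi$ as a minimizer on the Nehari manifold \cite{foo}. We derive it instead from the first integral, by the classical argument of Sz.-Nagy \cite{nagy}, since this gives a criterion in terms of the peak amplitude.

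\begin{proposition}\label{barrier.prop}
Let $\omega>\gamma^2/4$ and $u\in H^1$.
\begin{itemize}
\item[(i)] If $\|u\|_{L^\infty}=\phi(0)$, then $S_\omega(u)\ge d(\omega)$.
\item[(ii)] If $\|u\|_{L^\infty}>\phi(0)$ and $S_\omega(u)<d(\omega)$, then $N(u)>N(\phi)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $w(s)=\big(\omega s^2-s^{2\sigma+2}/(\sigma+1)\big)^{1/2}$, which is real on $[0,\phi(0)]$. In case (i), $|u|$ rises from $0$ to $\phi(0)$ and returns to $0$. Hence
\[
2S_\omega(u)=\int_\real\big(|u'|^2+w(|u|)^2\big)\diff x-\gamma|u(0)|^2\ge4\int_0^{\phi(0)}w(s)\diff s-\gamma\phi(0)^2 .
\]
By \eqref{1stint}, equality holds for $u=\phi$. This proves (i).

For (ii), let $r=\phi(0)^2/\|u\|_{L^\infty}^2<1$. By (i),
\[
2d\le2S_\omega(\sqrt r\,u)=2rS_\omega(u)+r(1-r^\sigma)N(u)<2rd+\sigma(1-r)N(u).
\]
Thus $\sigma N(u)>2d$, and $2d=\sigma N(\phi)$ by \eqref{nehari}.
\end{proof}

By (i), conservation of $S_\omega$ and continuity, each of the two open sets
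\begin{align*}
\mathcal U_\omega^-&=\{u\in H^1: S_\omega(u)<d(\omega),\ \|u\|_{L^\infty}<\phi_\omega(0)\},\\
\mathcal U_\omega^+&=\{u\in H^1: S_\omega(u)<d(\omega),\ \|u\|_{L^\infty}>\phi_\omega(0)\}
\end{align*}
is invariant under the flow. Their union is the whole set $\{S_\omega<d(\omega)\}$.

\section{Instability}\label{inst.sec}

We first fix the terminology.

\begin{definition}
A solution \emph{collapses} if it is unbounded in $H^1$ on both $[0,T_+)$ and $(-T_-,0]$, and if moreover $T_+$ and $T_-$ are finite in the case $x\psi_0\in L^2$. The soliton $\e^{i\omega t}\phi_\omega$ is \emph{strongly unstable} if every $H^1$-neighborhood of $\phi_\omega$ contains initial data with $T_+<\infty$.
\end{definition}

Equation \eqref{nls} is invariant under $\psi(t)\mapsto\bar\psi(-t)$. By Proposition~\ref{blowup.prop}, a solution therefore collapses as soon as $K_\xi(\psi(t))\le-c<0$ on its whole lifespan, for the weight $\xi$ of some $\omega\ge\omega_*$. At the turning point the middle term of \eqref{identity} vanishes, and this alone gives our first result.

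\begin{theorem}\label{energy.thm}
Let $\psi_0\in H^1$.
\begin{itemize}
\item[(i)] If $E(\psi_0)<E_*$, then the solution collapses.
\item[(ii)] If $E(\psi_0)=E_*$ and $x\psi_0\in L^2$, then either $\psi_0=\e^{i\alpha}\phi_{\omega_*}$ for some $\alpha\in\real$, or at least one of $T_\pm$ is finite.
\end{itemize}
In particular, $E_*$ is the least energy of a solution that is bounded in $H^1$ for $t\ge0$.
\end{theorem}

\begin{proof}
Take $\omega=\omega_*$ in Theorem~\ref{identity.thm}, so that $K_\xi(\psi)=4[E(\psi_0)-E_*]-D(\psi)$. This gives (i). In case (ii), suppose that the solution is global. By Proposition~\ref{blowup.prop}~(i), $I$ is nonnegative and concave on $\real$, hence constant. Then $D(\psi_0)=0$, and Theorem~\ref{identity.thm} identifies $\psi_0$.
\end{proof}

\begin{theorem}\label{dichotomy.thm}
Let $\omega>\gamma^2/4$.
\begin{itemize}
\item[(i)] Every solution starting in $\mathcal U^-_\omega$ is global and bounded in $H^1$.
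\item[(ii)] If $\omega\ge\omega_*$, every solution starting in $\mathcal U_\omega^+$ collapses.
\item[(iii)] If $\omega<\omega_*$, then $\mathcal U^+_\omega$ contains solitons, so the conclusion of {\rm(ii)} fails.
\end{itemize}
\end{theorem}

\begin{proof}
In case (i), $\psi$ stays bounded in $L^2\cap L^\infty$. Conservation of energy then bounds $\|\psi_x\|_{L^2}$.

For (ii), let $\psi_0\in\mathcal U_\omega^+$ and $m=Q(\psi_0)$. We first adjust the frequency to the mass. Put $g(s)=d(s)-sm/2$, so that $S_s(\psi_0)<d(s)$ means $E(\psi_0)<g(s)$. By \eqref{along}, $g'=(M-m)/2$. By Proposition~\ref{slope.prop}, $g$ is concave on $[\omega_*,\infty)$ and attains its maximum there at a point $\tilde\omega$, with $M(\tilde\omega)\le m$.

For $s$ between $\omega$ and $\tilde\omega$ we have $g(s)\ge g(\omega)>E(\psi_0)$. So $\|\psi_0\|_{L^\infty}\ne\phi_s(0)$ by Proposition~\ref{barrier.prop}~(i). By continuity in $s$, it follows that $\psi_0\in\mathcal U^+_{\tilde\omega}$. Furthermore,
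\[
E(\psi_0)<g(\tilde\omega)=E(\phi_{\tilde\omega})+\frac{\tilde\omega}{2}\big(M(\tilde\omega)-m\big)\le E(\phi_{\tilde\omega}).
\]
Since $\mathcal U^+_{\tilde\omega}$ is invariant, Proposition~\ref{barrier.prop}~(ii) gives $N(\psi(t))>N(\phi_{\tilde\omega})$ for all $t$. As $\nu(\tilde\omega)\ge0$, Theorem~\ref{identity.thm} at the frequency $\tilde\omega$ yields
\[
K_\xi(\psi(t))\le4\big[E(\psi_0)-E(\phi_{\tilde\omega})\big]<0 .
\]
Hence the solution collapses.

For (iii), take $s\in(\omega,\omega_*]$. Then $S_\omega(\phi_s)<d(\omega)$ by \eqref{along}, and $\phi_s(0)>\phi_\omega(0)$.
\end{proof}

We can now answer the question raised in the introduction.

\begin{theorem}\label{strong.thm}
Let $\gamma>0$ and $\sigma>2$. The soliton $\e^{i\omega t}\phi_\omega$ is strongly unstable if and only if $\omega\ge\omega_*$. In that case the solution with initial data $\lambda\phi_\omega$ blows up in finite time, in both directions, for every $\lambda>1$.
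\end{theorem}

\begin{proof}
If $\lambda>1$, then $\lambda\phi_\omega\in\mathcal U^+_\omega$ by \eqref{nehari}. These data decay exponentially, so Theorem~\ref{dichotomy.thm}~(ii) gives finite-time blow-up when $\omega\ge\omega_*$.

If $\omega<\omega_*$, then $S_{\omega_*}(\phi_\omega)<d(\omega_*)$ by \eqref{along}, and $\phi_\omega(0)<\phi_{\omega_*}(0)$. So $\phi_\omega$ lies in the open set $\mathcal U^-_{\omega_*}$, where all solutions are global.
\end{proof}

\begin{remark}\label{gap.rem}
For every $\sigma>2$, condition \eqref{scaling} fails at $\omega_*$, and hence on an interval beyond it. To see this, let $\mathcal L=S_\omega''(\phi)$, acting on real functions, and put $v=\partial_\omega\phi$ and $h=x\phi'+\phi/2$. The left side of \eqref{scaling} is $\langle\mathcal Lh,h\rangle$. We have $\mathcal Lv=-\phi$, and at $\omega_*$ both $v$ and $h$ are orthogonal to $\phi$. So $\langle\mathcal Lh,h\rangle=\langle\mathcal Lf,f\rangle$ for $f=h-cv$ and any $c\in\real$. Choose $c$ so that $f(0)=0$. By Proposition~\ref{basic.prop}~(iii), $f\not\equiv0$. Since $|\phi'|$ is a positive solution of the linearized equation on each half-line,
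\[
\langle\mathcal Lf,f\rangle=\int_{x\ne0}(\phi')^2\big((f/\phi')'\big)^2\diff x>0 .
\]
As an illustration, for $\sigma=3$ one finds $\omega_*\approx1.18\gamma^2$, while the conditions of \cite{fo} and \cite{oy} hold from about $1.29\gamma^2$ and $5.5\gamma^2$ on. These values are not used in any proof.
\end{remark}

\section{Other traps}\label{other.sec}

\subsection{Star graphs}

Consider $n\ge1$ half-lines joined at a vertex. On each edge $\psi$ solves \eqref{nls} without the delta term. At the vertex it is continuous and satisfies $\sum_j\partial_x\psi_j(0)=-\gamma\psi(0)$. The Cauchy theory is the same as on the line \cite{go}. Let $\phi_\omega$, $\omega_*$ and $E_*$ refer to the line with coupling constant $2\gamma/n$. The symmetric soliton $\Phi_\omega$ is equal to $\phi_\omega$ on each edge.

\begin{theorem}\label{graph.thm}
For $\omega\ge\omega_*$ and $\lambda>1$, the solution on the star graph with initial data $\lambda\Phi_\omega$ blows up in finite time. Moreover, Theorem~\ref{energy.thm} holds for all data, symmetric or not, with $\Phi_{\omega_*}$ and $nE_*/2$ in place of $\phi_{\omega_*}$ and $E_*$.
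\end{theorem}

\begin{proof}
Symmetric solutions on the graph correspond to even solutions on the line, so the first claim follows from Theorem~\ref{strong.thm}. For the second, use the weight \eqref{xi} on every edge. The proofs of Lemma~\ref{virial.lem} and Proposition~\ref{blowup.prop} are unchanged. The functional $G$ is now $\sum_jG_+(u_j)$, so \eqref{Gplus} gives Theorem~\ref{identity.thm} on the graph. The proof of Theorem~\ref{energy.thm} uses nothing else.
\end{proof}

\subsection{Narrow smooth wells}

Let $W\in C_c^\infty(-1,1)$ be real and even, with $\int W=-\gamma$. We replace $-\gamma\delta$ in \eqref{nls} and in $E$ by
\[
V(x)=\ell^{-1}W(x/\ell),\qquad \ell>0 .
\]
The last term of \eqref{K} then becomes $-\int\zeta V'|u|^2$. Fix a compact interval $\Omega\subset(\gamma^2/4,\infty)$ that contains $\omega_*$ in its interior.

\begin{theorem}\label{well.thm}
For all small $\ell>0$ there is a smooth curve of even positive solitons $\phi^\ell_\omega$, $\omega\in\Omega$, converging uniformly to $\phi_\omega$ as $\ell\to0$. Their mass has exactly one critical point $\omega_\ell$, which is a maximum. For $\omega\in\Omega$ with $\omega\ge\omega_\ell$, and for $\lambda>1$, the solution with initial data $\lambda\phi_\omega^\ell$ blows up in finite time. Theorem~\ref{energy.thm} holds with $\phi^\ell_{\omega_\ell}$ and its energy in place of $\phi_{\omega_*}$ and $E_*$.
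\end{theorem}

\begin{proof}
We write $\phi=\phi_\omega^\ell$ and $\theta=-\phi'/\phi$. All estimates are uniform in $\omega\in\Omega$.

\smallskip
\emph{The curve.} In the variable $y=x/\ell\in[0,1]$, an even positive profile solves
\[
\phi_y=-\ell\theta\phi,\qquad\theta_y=-W+\ell(\theta^2-\omega+\phi^{2\sigma}),\qquad\phi(0)=c,\quad\theta(0)=0 .
\]
The solution is smooth in $(\ell,\omega,c)$ up to $\ell=0$, where $\phi\equiv c$ and $\theta|_{y=1}=\gamma/2$. We impose \eqref{1stint} at $y=1$. For $\ell=0$ this reads $\gamma^2/4+c^{2\sigma}/(\sigma+1)=\omega$, which has the simple root $c=\phi_\omega(0)$. The implicit function theorem gives a smooth solution $c(\ell,\omega)$.

For $x\ge\ell$ the profile continues as \eqref{sol}, with $|x|$ replaced by $x-\ell$ and $\tau$ by $\theta|_{y=1}/\sqrt\omega$. So the mass is smooth in $(\ell,\omega)$ and equals $M(\omega)$ at $\ell=0$. Define $\nu$ from this mass by the first equality in \eqref{nu}. By Proposition~\ref{slope.prop}, for small $\ell$ it is increasing on $\Omega$ and has exactly one zero $\omega_\ell$.

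\smallskip
\emph{The weight.} Define $\xi$ by \eqref{transport} and $\xi(0)=0$. Put $\beta=1-(2+\nu)/\sigma$, $A=1-\xi'$ and $B=\beta-A$. By continuity, $\beta>0$ for small $\ell$. For $x\ge\ell$ we have $2\omega\,\partial_\omega\phi=\phi/\sigma+(x-x_\ell)\phi'$ for some constant $x_\ell$. The right side of \eqref{transport} has integral zero over $(0,\infty)$, so integrating from infinity gives $\xi=x-x_\ell+\beta R$. Hence \eqref{AB} holds for $x\ge\ell$, and $A,B>0$ there.

On $[0,\ell]$ we have $\xi=O(\ell)$, $\theta=O(1)$, and
\[
\xi'=4\omega\,\partial_\omega\log\phi+\nu/\sigma+2\theta\xi .
\]
So $\xi'$ converges uniformly there to the value $\xi'(0)$ of the delta problem. It follows that $A,B>0$ on $\real$ for small $\ell$. In particular, \eqref{xibounds} and Proposition~\ref{blowup.prop} hold for $\omega\ge\omega_\ell$.

\smallskip
\emph{The identity.} The functional $G=4E-K_\xi-\nu N$ now has the form
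\[
G(u)=\int_\real\Big(2A|u'|^2+U|u|^2+\frac{\sigma}{\sigma+1}B|u|^{2\sigma+2}\Big)\diff x,\qquad U=-\tfrac12A''+2V+\xi V'.
\]
We claim that $\phi$ is a critical point of $G$. As in \eqref{pairing}, for smooth real decaying $u$,
\[
K_\xi(u)=\int_\real S_\omega'(u)\,(2\xi u'+\xi'u)\diff x .
\]
Hence $K_\xi(\phi)=0$ and $K_\xi'(\phi)=\mathcal L(2\xi\phi'+\xi'\phi)$, where $\mathcal L=S_\omega''(\phi)$. By \eqref{transport}, $2\xi\phi'+\xi'\phi=4\omega\,\partial_\omega\phi+\nu\phi/\sigma$. Since $\mathcal L\partial_\omega\phi=-\phi$ and $\mathcal L\phi=-2\sigma\phi^{2\sigma+1}$, we get
\[
K_\xi'(\phi)=-4\omega\phi-2\nu\phi^{2\sigma+1}=4E'(\phi)-\nu N'(\phi).
\]
This proves the claim, that is, $-(2A\phi')'+U\phi+\sigma B\phi^{2\sigma+1}=0$. Multiplying by $|u|^2/\phi$ and integrating by parts gives $G(u)-G(\phi)=D(u)$. So Theorem~\ref{identity.thm} holds for the well, and Theorem~\ref{energy.thm} follows as before.

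\smallskip
\emph{The invariant set.} Let $d=S_\omega(\phi)$. We show that
\begin{equation}\label{mp}
\max_{\lambda>0}S_\omega(\lambda u)\ge d\quad\text{for every even } u\in H^1\setminus\{0\}.
\end{equation}
We may assume $u\ge0$. Let $s_1$ be the positive zero of $w$, so that $s_1-\phi(\ell)$ is bounded below by a positive constant. After multiplying $u$ by a constant, we have $u\le s_1$ and $u(\ell)\le\phi(\ell)$, and either $u(\ell)=\phi(\ell)$ or $\max u=s_1$. Write $S_\omega(u)=S^{\rm in}(u)+S^{\rm out}(u)$, where
\[
S^{\rm in}(u)=\int_0^\ell\big(u'^2+Vu^2+w(u)^2\big)\diff x,\qquad S^{\rm out}(u)=\int_\ell^\infty\big(u'^2+w(u)^2\big)\diff x .
\]

Suppose first that $u(\ell)=\phi(\ell)$. Then $S^{\rm out}(u)\ge2\int_0^{\phi(\ell)}w=S^{\rm out}(\phi)$. The function $f=u-\phi$ vanishes at $\ell$, so $\sup_{[0,\ell]}f^2\le\ell\int_0^\ell f'^2$. The first variation of $S^{\rm in}$ at $\phi$ in the direction $f$ is zero, and $\|V\|_{L^1}$ is independent of $\ell$. Hence
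\[
S^{\rm in}(u)-S^{\rm in}(\phi)\ge(1-C\ell)\int_0^\ell f'^2\diff x\ge0 .
\]

Suppose next that $\max u=s_1$, and let $X=\int_0^\ell u'^2$. The oscillation of $u$ on $[0,\ell]$ is at most $\sqrt{\ell X}$, so $S^{\rm in}(u)\ge X/2-\gamma\phi(\ell)^2/2-C\ell$. If the maximum is attained in $[0,\ell]$, then $X\ge(s_1-\phi(\ell))^2/\ell$. Otherwise $S^{\rm out}(u)\ge2\int_0^{s_1}w$. Since $d=2\int_0^{\phi(\ell)}w-\gamma\phi(\ell)^2/2+o(1)$, in both cases $S_\omega(u)>d$ for small $\ell$. This proves \eqref{mp}.

\smallskip
\emph{Conclusion.} An even function with $S_\omega(u)<d$ cannot have $N(u)=N(\phi)$. Otherwise $S_\omega(\lambda u)<S_\omega(\lambda\phi)\le d$ for all $\lambda>0$, by \eqref{nehari}, which contradicts \eqref{mp}. For $\lambda>1$, the solution with data $\lambda\phi$ is even and has action below $d$. It therefore satisfies $N(\psi(t))>N(\phi)$ for all $t$. Its mass exceeds that of $\phi$, so $E(\lambda\phi)<E(\phi)$. For $\omega\ge\omega_\ell$, \eqref{identity} gives $K_\xi(\psi(t))\le4[E(\lambda\phi)-E(\phi)]<0$, and Proposition~\ref{blowup.prop} completes the proof.
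\end{proof}

\end{document}
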